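\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathbf i}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\TT}{\mathcal T}
\newcommand{\hh}{\mathfrak h}
\DeclareMathOperator*{\avg}{avg}

\title{Fluctuations in the crystallization of matrix sums and products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorin and Marcus extended addition and multiplication of invariant random matrices to all $\beta>0$, and showed that as $\beta\to\infty$ the spectra freeze at the roots of the finite free convolutions. We prove that the fluctuations are Gaussian and write their covariance as an explicit sum of squares.

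The two operations are not known to produce probability measures, so the freezing theorem was limited to polynomial test functions. For addition of simple spectra we remove this limitation: the central limit theorem holds in total variation, and the negative part of the law is smaller than any power of $1/\beta$. The main tool is a finite-dimensional dissipative model of $\beta$--addition, built from a Kac--Moody algebra. We also prove that both operations are positive for all $\beta>0$ when the gaps of one spectrum exceed the width of the other.
\end{abstract}

\maketitle

\section{Sums and products at large $\beta$}

Fix $N\ge2$ and two real $N$--tuples $\ba$, $\bb$. Take independent uniformly random self--adjoint matrices with these spectra over the reals, complex numbers, or quaternions ($\beta=1,2,4$). We write $\ba\boxplus_\beta\bb$ for the spectrum of their sum and, if $\ba$ and $\bb$ are positive, $\ba\boxtimes_\beta\bb$ for the spectrum of their product. Gorin and Marcus \cite{GM} defined both operations for every $\beta>0$ through product formulas for special functions, see Section \ref{Section_operations}. In general the result is only known to be a compactly supported generalized function, and $\E$ denotes the pairing with it. Its positivity is an open problem, cf.\ \cite[Conjecture 2.1]{GM}, \cite{RV}.

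The limit $\beta\to\infty$ is described by the finite free convolutions of \cite{MSS},
$$
 Q^{\boxplus}_{\ba,\bb}(z)=\frac1{N!}\sum_{\sigma\in S_N}\prod_{i=1}^N(z-a_i-b_{\sigma(i)}),\qquad
 Q^{\boxtimes}_{\ba,\bb}(z)=\frac1{N!}\sum_{\sigma\in S_N}\prod_{i=1}^N(z-a_ib_{\sigma(i)}).
$$
Let $\bc=(c_1\le\dots\le c_N)$ be the result of either operation, let $Q$ be the corresponding polynomial, and let $\tilde\bc$ be the ordered vector of its (real) roots. By \cite[Theorems 1.1 and 1.2]{GM}, $\E\prod_i(z-c_i)=Q(z)$ for all $\beta$, and $\E f(\bc)\to f(\tilde\bc)$ as $\beta\to\infty$ for every symmetric polynomial $f$. The same article finds the fluctuations for corners of a matrix, and asks for the fluctuations of sums and products. Our first result answers this question.

An \emph{$n$--matching} $M$ is a set of $n$ disjoint pairs $\{i<j\}\subset\{1,\dots,N\}$. Put $\Delta_M(\ba)=\prod_{\{i<j\}\in M}(a_i-a_j)$, and let $\ba\setminus M$ consist of the $N-2n$ unmatched entries of $\ba$. Take independent standard Gaussians $\eta_{M,M'}$ and define
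\begin{align*}
 R^{\boxplus}(z)&=\sum_{1\le n\le N/2}\sigma_n\sum_{M,M'}\eta_{M,M'}\,\Delta_M(\ba)\Delta_{M'}(\bb)\,Q^{\boxplus}_{\ba\setminus M,\,\bb\setminus M'}(z),\\
 R^{\boxtimes}(z)&=\sum_{1\le n\le N/2}\sigma_n\, z^n\sum_{M,M'}\eta_{M,M'}\,\Delta_M(\ba)\Delta_{M'}(\bb)\,Q^{\boxtimes}_{\ba\setminus M,\,\bb\setminus M'}(z),
\end{align*}
where $M,M'$ run over $n$--matchings, $Q_{\emptyset,\emptyset}=1$, and
$$
 \sigma_n^2=2\,n!\,(n-1)!\,\frac{N-2n+1}{N-n+1}\left(\frac{(N-2n)!}{N!}\right)^2 .
$$

\begin{theorem}\label{Theorem_moments}
For either operation and all $\ba,\bb$, the coefficients of the polynomial
$$
 \sqrt\beta\,\Bigl(\prod_{i=1}^N(z-c_i)-Q(z)\Bigr)
$$
converge as $\beta\to\infty$, in the sense of joint moments, to the coefficients of $R(z)$. Their joint cumulants of order $m\ge2$ are $O(\beta^{1-m/2})$.
\end{theorem}

The proof is in Section \ref{Section_moments}. Since $\E$ is not known to be positive, it is part of the statement that the limiting covariance is positive semidefinite.

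Suppose that each of $\ba,\bb$ has distinct entries. Then $Q$ has simple roots (Lemma \ref{Lemma_nondegenerate}), and the displacement of the roots caused by $R$ is the Gaussian vector
$$
 \xi=(\xi_1,\dots,\xi_N),\qquad \xi_i=-R(\tilde c_i)/Q'(\tilde c_i).
$$
One expects $\sqrt\beta(\bc-\tilde\bc)\to\xi$. This does not follow from Theorem \ref{Theorem_moments}, because a signed measure with well-behaved moments can have huge oscillations. Our main result proves the convergence for addition, with no positivity assumption.

\begin{theorem}\label{Theorem_TV}
Let $a_1<\dots<a_N$, $b_1<\dots<b_N$, and $\bc=\ba\boxplus_\beta\bb$. For all large $\beta$ the law of $\bc$ is a signed measure with a continuous density on the ordered tuples with $\sum c_i=\sum a_i+\sum b_i$. As $\beta\to\infty$,
$$
 \bigl\|\mathrm{Law}\bigl(\sqrt\beta\,(\bc-\tilde\bc)\bigr)-\mathrm{Law}(\xi)\bigr\|_{\mathrm{TV}}=O(\beta^{-1/2}),
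$$
and the negative part of the law has mass $O(\beta^{-K})$ for every $K$.
\end{theorem}

The proof, in Section \ref{Section_TV}, also gives an expansion in powers of $\beta^{-1/2}$ to all orders. It relies on an exact representation of $\boxplus_\beta$ by a linear differential equation with symmetric matrix coefficients, Proposition \ref{Proposition_model}. This representation shows that, for every $\beta$, the Fourier transform of $\ba\boxplus_\beta\bb$ obeys the same bound as a characteristic function. Throughout, $\avg$ denotes the average over permutations.

\begin{theorem}\label{Theorem_Fourier}
For all $\beta>0$, all $\ba,\bb,\zeta\in\R^N$, and $\bc=\ba\boxplus_\beta\bb$, the function
$$
 \Phi(\zeta)=\E\,\avg_{w\in S_N}\exp\Bigl(\ii\sum_{k=1}^N\zeta_kc_{w(k)}\Bigr)
$$
satisfies $|\Phi(\zeta)|\le1$. Moreover, $\E f(\bc)\to f(\tilde\bc)$ as $\beta\to\infty$ for every smooth symmetric $f$.
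\end{theorem}

Finally, we prove the positivity conjecture on a set of pairs of spectra with non-empty interior.

\begin{theorem}\label{Theorem_positive}
Suppose that $\min_{i\ne j}|a_i-a_j|\ge\max_{i,j}|b_i-b_j|$. Then $\ba\boxplus_\beta\bb$ and $\exp(\ba)\boxtimes_\beta\exp(\bb)$ are probability measures for every $\beta>0$.
\end{theorem}

For such simple spectra, Theorem \ref{Theorem_moments} and the delta method give $\sqrt\beta(\bc-\tilde\bc)\to\xi$ in distribution for multiplication as well.

\bigskip

Gaussian fluctuations at $\beta=\infty$ are known in many models with an explicit density or a stochastic differential equation. These include the classical ensembles \cite{DE}, Bessel processes \cite{VW}, corners processes \cite{GM}, \cite{GK}, and corners processes with an external source \cite{PX}; see also \cite{NTW} for the link between freezing and finite free convolutions. No such description is available for two general deterministic spectra. The closest result to our covariance formula is due to Gilliers and Pettenello \cite{GP}, who compute the second mixed moments of the elementary symmetric polynomials for the product $AUBU^*$ with Haar-distributed $U$. Our bound on the higher cumulants is deduced from the strong factorization property of Jack polynomials of Do\l\k{e}ga and F\'eray \cite{DF}.

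Positivity is classical for $\beta=1,2,4$, for $N=2$, and for $\bb$ of rank one. R\"osler \cite{Rosler} proved it for radial test functions, and Mergny \cite{Mergny} recently proved it for the high-temperature limit of addition. We are not aware of an earlier bound on the total variation of $\ba\boxplus_\beta\bb$ for general spectra. For the different regime $N\to\infty$ we refer to \cite{CX}, \cite{Xu}.

Several known ideas led to our model. Star-shaped graphs enter Horn's problem through quivers \cite{DW}. Lie algebra homology enters Selberg-type integrals through the work of Schechtman and Varchenko \cite{SV}, and the equations of Lemma \ref{Lemma_flat} are of the same type as the dynamical equations of \cite{FMTV}. Once the model is in place, Theorem \ref{Theorem_Fourier} follows as in de Jeu's estimate of the Dunkl kernel \cite{Jeu}. The decay of $\Phi$ is obtained by the compensating matrix method of Shizuta and Kawashima \cite{SK}.

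\bigskip

Section \ref{Section_operations} contains the definitions and the model. Theorems \ref{Theorem_moments}--\ref{Theorem_Fourier} are proved in Section \ref{Section_proofs}. Section \ref{Section_positive} proves Theorem \ref{Theorem_positive} and records what remains open.

\section{Special functions and a model for addition}\label{Section_operations}

\subsection{The operations}
Set $\theta=\beta/2$ and $h=1/\theta$. Let $e_k$ be the elementary symmetric polynomials, $J_\lambda(\cdot;\theta)$ the monic Jack polynomials, and $J_\lambda^{\rm dual}$ their dual normalization \cite[Section VI.10]{M}. The multivariate Bessel function is \cite[Section 4]{OO}
$$
 \B_\ba(x)=\sum_\lambda\frac{J_\lambda(\ba)J^{\rm dual}_\lambda(x)}{(N\theta)_{\lambda;\theta}},\qquad
 (t)_{\lambda;\theta}=\prod_{(i,j)\in\lambda}\bigl(t+j-1-\theta(i-1)\bigr).
$$
Following \cite[Section 3.1]{GM}, the operations are determined on symmetric polynomials by
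\begin{equation}\label{eq_def}
 \E J_\lambda(\ba\boxtimes_\beta\bb)=\frac{J_\lambda(\ba)J_\lambda(\bb)}{J_\lambda(1^N)},\qquad
 \E\,\B_{\ba\boxplus_\beta\bb}(x)=\B_\ba(x)\B_\bb(x).
\end{equation}
Let $\mathcal O$ be the ring of rational functions of $h$ with no pole at $0$. The coefficients of $J_\lambda$ lie in $\mathcal O$, and at $h=0$ we have $J_\lambda=e_{(\lambda)}:=\prod_ie_i^{\lambda_i-\lambda_{i+1}}$. Hence $\E f(\ba\boxtimes_\beta\bb)\in\mathcal O[\ba,\bb]$ for every symmetric polynomial $f$. Addition is the following standard degeneration of multiplication.

\begin{lemma}\label{Lemma_scaling}
Let $\bc_\eps=\exp(\eps\ba)\boxtimes_\beta\exp(\eps\bb)$. For a symmetric polynomial $f$, the expression $\E f\bigl((\bc_\eps-1)/\eps\bigr)$ is a power series in $\eps$ over $\mathcal O[\ba,\bb]$ with constant term $\E f(\ba\boxplus_\beta\bb)$.
\end{lemma}
\begin{proof}
The binomial formula of \cite{OO} reads $J_\lambda(1+x)/J_\lambda(1^N)=\sum_\mu S_\mu(\lambda)J_\mu(x)$. Here $S_\mu$ is a polynomial symmetric in the variables $\lambda_i-\theta i$, with top homogeneous part $J^{\rm dual}_\mu(\lambda)/(N\theta)_{\mu;\theta}$. On partitions, $S_\mu(\lambda)=0$ unless $\mu\subset\lambda$, and $S_\mu(\mu)\ne0$. For $\bc=(1+x)\boxtimes_\beta(1+y)$ we get
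$$
 \sum_\kappa S_\kappa(\lambda)\,\E J_\kappa(\bc-1)=\sum_{\mu,\nu}S_\mu(\lambda)S_\nu(\lambda)J_\mu(x)J_\nu(y).
$$
The part of the right side of degree $m$ in $(x,y)$ is a combination of $S_\kappa$ with $|\kappa|\le m$. By triangularity, $\E J_\kappa(\bc-1)$ has no terms of degree below $|\kappa|$. Comparing the top parts in $\lambda$, we see that its terms of degree $|\kappa|$ satisfy the second identity in \eqref{eq_def}.
\end{proof}

We also use the Dunkl operators
$$
 D_i=\frac{\partial}{\partial c_i}+\theta\sum_{j\ne i}\frac{1-s_{ij}}{c_i-c_j},
$$
where $s_{ij}$ swaps $c_i$ and $c_j$. The Dunkl kernel $E(\bc,x)$ is the power series with $D_iE=x_iE$ and $E(0,x)=1$. It satisfies $\avg_wE(w\bc,x)=\avg_wE(\bc,wx)=\B_\bc(x)$, see \cite{Jeu}, \cite{OO}.

\subsection{A finite-dimensional model}
Let $\epsilon_1,\dots,\epsilon_N$ be the standard basis of $\mathbb Z^N$. Consider triples $\gamma=(p,q,r)$ of vectors in $\mathbb Z^N$ with a common coordinate sum $k$, called the \emph{level}, and the quadratic form $(\gamma|\gamma)=|p|^2+|q|^2+|r|^2-k^2$. The Gram matrix of the $3N-2$ triples
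$$
 (\epsilon_i-\epsilon_{i+1},0,0),\quad(0,\epsilon_i-\epsilon_{i+1},0),\quad(0,0,\epsilon_i-\epsilon_{i+1}),\quad(\epsilon_N,\epsilon_N,\epsilon_N)
$$
is the Cartan matrix of a star with three arms. Let $\mathfrak g$ be the real Kac--Moody algebra with these simple roots, and let $\mathfrak n$ be the sum of its positive root spaces.

The roots of level $0$ are those of three commuting copies of $\mathfrak{sl}_N$. For a positive root $\alpha$ of level $0$, let $E_\alpha$ be the corresponding matrix unit and $F_\alpha$ its transpose. The level $1$ part $\mathfrak g_1$ is the irreducible $\mathfrak{sl}_N^{\oplus3}$--module with lowest weight $(\epsilon_N,\epsilon_N,\epsilon_N)$. Thus $\mathfrak g_1=(\R^N)^{\otimes3}$, with basis $\mathsf e_{ijk}=\epsilon_i\otimes\epsilon_j\otimes\epsilon_k$. The boundary operator on $\bigwedge\mathfrak n$ is
$$
 \delta(x_1\wedge\dots\wedge x_m)=\sum_{i<j}(-1)^{i+j+1}[x_i,x_j]\wedge x_1\wedge\cdots\widehat{x_i}\cdots\widehat{x_j}\cdots\wedge x_m,\qquad \delta^2=0.
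$$
We need two facts.
\begin{enumerate}
\item The contravariant form, normalized so that the Chevalley generators have length $1$, is positive definite on $\mathfrak n$, and different root spaces are orthogonal \cite[Theorem 11.7]{Kac}. The vectors $E_\alpha$, $\mathsf e_{ijk}$ are orthonormal.
\item For the induced inner product, $\delta\delta^*+\delta^*\delta$ acts on the weight $\gamma$ part of $\bigwedge\mathfrak n$ by the scalar $\mathrm{ht}(\gamma)-(\gamma|\gamma)/2$, where $\mathrm{ht}$ is the height \cite{Kumar}; see also \cite{FW}.
\end{enumerate}
We work in the finite-dimensional part of $\bigwedge\mathfrak n$ of weight $(1^N,1^N,1^N)$. This weight has height $N+3N(N-1)/2$ and square $3N-N^2$, so that
\begin{equation}\label{eq_Laplacian}
 \delta\delta^*+\delta^*\delta=2N(N-1).
\end{equation}

Complete $E_\alpha$, $\mathsf e_{ijk}$ to an orthonormal basis of $\mathfrak n$ consisting of root vectors. A \emph{monomial} is a wedge product of distinct basis vectors with total weight $(1^N,1^N,1^N)$. If its factors have roots $(p_j,q_j,r_j)$, then we call $r_j$ its \emph{normals}, and we attach to it the \emph{equations}
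\begin{equation}\label{eq_hyperplanes}
 r_j\cdot\bc=p_j\cdot\ba+q_j\cdot\bb,\qquad \bc\in\R^N.
\end{equation}

\begin{definition}
Let $\HH$ be the span of the monomials with $N$ factors and linearly independent normals, and let $P$ be the orthogonal projection on $\HH$. The unique solution $\bc$ of \eqref{eq_hyperplanes} is the \emph{vertex} of such a monomial. Let $X_k$ multiply each monomial by the $k$th coordinate of its vertex, and set
$$
 X_\zeta=\sum_k\zeta_kX_k,\qquad G=P\delta^*\delta P,\qquad
 \phi_{u,v}=\bigwedge_{k=1}^N\mathsf e_{u(k)v(k)k},\qquad \Omega=\sum_{u,v\in S_N}\phi_{u,v}.
$$
Define $Y=Y(\ba,\bb;\zeta)=\sum_{n\ge0}Y_n$, with values in $\HH\otimes\mathbb C$, by
\begin{equation}\label{eq_recursion}
 Y_0=\Omega,\qquad (n+\theta G)Y_n=X_\zeta Y_{n-1}.
\end{equation}
\end{definition}

The matrices $X_k$ are diagonal and linear in $(\ba,\bb)$. The matrix $G\ge0$ and the vector $\Omega$ depend only on $N$.

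\begin{proposition}\label{Proposition_model}
For all $\beta>0$ and all $\ba,\bb$,
$$
 \Phi(\zeta)=\avg_{u,v,w\in S_N}\frac{\langle\Omega,\,Y(u\ba,v\bb;\ii\,w\zeta)\rangle}{\langle\Omega,\Omega\rangle}.
$$
\end{proposition}

\section{Proofs}\label{Section_proofs}

\subsection{Proof of Theorem \ref{Theorem_moments}}\label{Section_moments}
By Lemma \ref{Lemma_scaling} it is enough to treat multiplication. Indeed, the statements below are identities and divisibility relations over $\mathcal O[\ba,\bb]$. Under the substitution $(\ba,\bb,z)\mapsto(e^{\eps\ba},e^{\eps\bb},1+\eps z)$, the polynomials $\eps^{-N}Q^\boxtimes$ and $\eps^{-N}R^\boxtimes$ tend to $Q^\boxplus$ and $R^\boxplus$.

Since $e_k$ is a Jack polynomial, $\E e_k(\bc)=e_k(\ba)e_k(\bb)/\binom Nk=e_k(\tilde\bc)$. It remains to bound the cumulants and to compute the covariance.

\smallskip\noindent\textbf{Step 1: cumulants.}
For an $\mathcal O$--linear map $T$ from symmetric polynomials to a commutative algebra, with $T1=1$, let $\kappa^T(f_1,\dots,f_m)$ be the coefficient of $t_1\cdots t_m$ in $\log T\exp(\sum t_if_i)$. Call $T$ \emph{almost multiplicative} if this is always $O(h^{m-1})$. It suffices to check this on the basis $e_{(\lambda)}$, which satisfies $e_{(\lambda)}e_{(\mu)}=e_{(\lambda+\mu)}$.

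Let $\mathcal J_\lambda$ be the integral form of the Jack polynomial with parameter $\alpha=h$. By \cite[Theorem 1.3]{DF}, the family $U_\lambda=\mathcal J_\lambda$ satisfies
\begin{equation}\label{eq_factorization}
 \prod_{I\subset\{1,\dots,m\}}\bigl(U_{\sum_{i\in I}\lambda^i}\bigr)^{(-1)^{|I|}}=1+O(h^{m-1})
\end{equation}
for all $m\ge2$ and all partitions $\lambda^1,\dots,\lambda^m$. By \cite[Proposition 3.3]{DF}, if $U_\emptyset=1$ and all $U_\lambda$ have finite non-zero values at $h=0$, then \eqref{eq_factorization} holds exactly when $e_{(\lambda)}\mapsto U_\lambda$ is almost multiplicative. Property \eqref{eq_factorization} is stable under products and quotients. Therefore both
$$
 T:e_{(\lambda)}\mapsto\mathcal J_\lambda\qquad\text{and}\qquad \E\circ T:e_{(\lambda)}\mapsto\mathcal J_\lambda(\ba)\mathcal J_\lambda(\bb)/\mathcal J_\lambda(1^N)
$$
are almost multiplicative. The law of total cumulance gives
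$$
 \kappa^{\E\circ T}(f_1,\dots,f_m)=\sum_\pi\kappa^\E\bigl(\kappa^T(f_i:i\in B):B\in\pi\bigr),
$$
where $\pi$ runs over the set partitions of $\{1,\dots,m\}$. By induction on $m$, a term with $j<m$ blocks is $O(h^{j-1}h^{m-j})$. Hence $\kappa^\E(Tf_1,\dots,Tf_m)=O(h^{m-1})$. As $T$ is invertible over $\mathcal O$, the map $\E$ is almost multiplicative. This is the claimed bound on cumulants.

\smallskip\noindent\textbf{Step 2: the covariance as an inner product.}
Fix $k\ge l$, and put $d=k-l$, $\rho=\min(l,N-k)$, $u=u(r)=r(r+d)$, and $C_r=\binom N{k+r}\binom N{l-r}$. For a symmetric polynomial $\Psi=\sum\Psi_{i,j}z^iw^j$ of degree at most $N$ in each variable, and for functions $f,g$ on $\{1,\dots,\rho\}$, set
$$
 f_\Psi(r)=\frac{\Psi_{k,l}}{C_0}-\frac{\Psi_{k+r,l-r}}{C_r},\qquad
 (f,g)=\sum_{r=1}^\rho\frac{d+2r}{u(r)}\,C_r\,f(r)g(r).
$$
Let $\Psi_\ba=\prod_i(1+a_iz)(1+a_iw)$. We claim that
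\begin{equation}\label{eq_cov}
 \kappa^\E(e_k,e_l)=h\,(f_{\Psi_\ba},f_{\Psi_\bb})+O(h^2).
\end{equation}
The dual Cauchy identity \cite[VI.5]{M} says that $\Psi_\ba=\sum_\lambda J_\lambda(\ba;\theta)J_{\lambda'}(z,w;h)$. For $r\ge1$ the coefficient of $z^kw^l$ in $J_{(k+r,l-r)}(z,w;h)$ is, in terms of rising factorials,
$$
 \binom{d+2r}r\frac{(h)_r(h)_{d+r}}{(h)_{d+2r}}=h\,\frac{d+2r}{u(r)}+O(h^2).
$$
Hence $e_ke_l=J_{(k,l)'}+h\sum_{r\ge1}\frac{d+2r}{u(r)}e_{k+r}e_{l-r}+O(h^2)$. Put $A_r=e_{k+r}(\ba)e_{l-r}(\ba)/C_r$, and define $B_r$ likewise from $\bb$. By \eqref{eq_def},
$$
 \E[e_ke_l]=C_0A_0B_0+h\sum_{r=1}^\rho\frac{d+2r}{u(r)}C_r\,(A_0B_0-A_rB_0-A_0B_r+A_rB_r)+O(h^2),
$$
which is \eqref{eq_cov}.

\smallskip\noindent\textbf{Step 3: sums over matchings.}
Define
$$
 \TT_N\Psi=N\,\frac{\partial_w\Psi-\partial_z\Psi}{z-w}-\partial_z\partial_w\Psi .
$$
Apply the identity $N\sum x_iy_i-\sum x_i\sum y_i=\sum_{i<j}(x_i-x_j)(y_i-y_j)$ to $x_i=a_i/(1+a_iz)$ and $y_i=a_i/(1+a_iw)$. It gives $\TT_N\Psi_\ba=\sum_{i<j}(a_i-a_j)^2\Psi_{\ba\setminus\{i,j\}}$. For $1\le n\le\rho$, let $V_n(\Psi)$ be the coefficient of $z^{k-n}w^{l-n}$ in $\TT_{N-2n+2}\cdots\TT_{N-2}\TT_N\Psi$. Then
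\begin{equation}\label{eq_matchings}
 V_n(\Psi_\ba)=n!\sum_{|M|=n}\Delta_M(\ba)^2\,e_{k-n}(\ba\setminus M)\,e_{l-n}(\ba\setminus M).
\end{equation}
We claim that
\begin{equation}\label{eq_q}
 V_n(\Psi)=\mathrm{const}\cdot\Psi_{k,l}-\sum_{r\ge1}(d+2r)\,q_n(r)\,\Psi_{k+r,l-r},
\end{equation}
where $q_n$ is a polynomial in $u$ of degree $n-1$ with leading coefficient
\begin{equation}\label{eq_leading}
 \frac{(-1)^{n-1}(N-n+1)!}{(n-1)!\,(N-2n+1)!}.
\end{equation}
For $n=1$, expanding $1/(z-w)$ in powers of $w/z$ gives
$$
 (\TT_N\Psi)_{k-1,l-1}=l(N-k)\Psi_{k,l}-N\sum_{r\ge1}(d+2r)\Psi_{k+r,l-r}.
$$
For $n>1$, let $\bar q$ be the polynomial attached to $(n-1,N-2,k-1,l-1)$. Substituting the last formula into \eqref{eq_q} for these parameters, we obtain
\begin{align*}
 q_n(r)&=\mathrm{const}+(l-r)(N-k-r)\bar q(r)-N\sum_{t=1}^{r-1}(d+2t)\bar q(t)\\
 &=\mathrm{const}+(u+\mathrm{const})\,\bar q(r)-N\Bigl[\tfrac12(d+2r)\bar q(r)+\sum_{t=1}^{r-1}(d+2t)\bar q(t)\Bigr].
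\end{align*}
The bracket is a trapezoidal sum of an odd polynomial in $r+d/2$. It is therefore even in $r+d/2$, that is, a polynomial in $u$. Its leading coefficient is that of $\bar q$ divided by $n-1$. So the leading coefficient of $q_n$ is $1-N/(n-1)$ times that of $\bar q$, and \eqref{eq_leading} follows.

\smallskip\noindent\textbf{Step 4: orthogonality.}
Let $\Psi^m_N=(z-w)^{2m}\bigl((1+z)(1+w)\bigr)^{N-2m}$. Differentiation gives $\TT_N\Psi_N^m=-2m(2N-2m+1)\Psi_{N-2}^{m-1}$. Thus $V_n(\Psi^m_N)=0$ for $m<n$, and
$$
 V_n(\Psi_N^n)=(-1)^n n!\,\frac{(2N-2n+1)!\,(N-2n)!}{(2N-4n+1)!\,(N-n)!}\binom{N-2n}{k-n}\binom{N-2n}{l-n}.
$$
The case $m=0$ determines the constant in \eqref{eq_q} and shows that $V_n(\Psi)=(g_n,f_\Psi)$, where $g_n=uq_n$.

Write $z-w=z(1+w)-w(1+z)$, and let $x^{\underline j}$ be the falling factorial. Then
$$
 \frac{(\Psi_N^m)_{k+r,l-r}}{C_r}=\sum_{j=0}^{2m}(-1)^j\binom{2m}j\frac{(k+r)^{\underline j}\,(l-r)^{\underline{2m-j}}}{N^{\underline j}\,N^{\underline{2m-j}}}.
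$$
This is invariant under $r\mapsto-d-r$, so it is a polynomial in $u$ of degree $m$. By the Chu--Vandermonde identity its leading coefficient is $\bigl(\frac{(N-2m)!}{N!}\bigr)^2\frac{(2N-2m+1)!}{(2N-4m+1)!}$. It follows that $g_n$ is orthogonal to $u,\dots,u^{n-1}$, and hence to $g_1,\dots,g_{n-1}$. Using also \eqref{eq_leading},
$$
 (g_n,g_n)=\frac{n(N-n+1)}{N-2n+1}\left(\frac{N!}{(N-2n)!}\right)^2\binom{N-2n}{k-n}\binom{N-2n}{l-n}.
$$
So $g_1,\dots,g_\rho$ is an orthogonal basis. Parseval's identity, \eqref{eq_cov} and \eqref{eq_matchings} yield
$$
 \lim_{\beta\to\infty}\beta\,\kappa^\E(e_k,e_l)=\sum_n\sigma_n^2\sum_{M,M'}\Delta_M(\ba)^2\Delta_{M'}(\bb)^2
 \prod_{j=k,\,l}\frac{e_{j-n}(\ba\setminus M)\,e_{j-n}(\bb\setminus M')}{\binom{N-2n}{j-n}},
$$
where $1\le n\le\rho$ and the product has two factors. This is $(-1)^{k+l}$ times the covariance of the coefficients of $z^{N-k}$ and $z^{N-l}$ in $R^\boxtimes$. The theorem is proved.\qed

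\begin{lemma}\label{Lemma_nondegenerate}
If each of $\ba,\bb$ has distinct entries, then $Q$ has simple roots. For addition, $\xi$ is a non-degenerate Gaussian vector in $\hh=\{x\in\R^N:\sum x_i=0\}$.
\end{lemma}
\begin{proof}
For fixed $\bb$, the map $\prod(z-a_i)\mapsto Q$ is an invertible affine map of monic polynomials. It preserves the set of polynomials with real roots (positive roots, for multiplication) \cite{MSS}. It therefore preserves the interior of this set, where the roots are simple.

The polynomials $\prod_{m\ne i,j}(z-a_m)$ span all polynomials of degree at most $N-2$, and so do those built from $\bb$. Finite free additive convolution is bilinear and has a unit. Hence the terms of $R^\boxplus$ with $n=1$ span the same space, and $R\mapsto\xi$ maps this space onto $\hh$.
\end{proof}

\subsection{Differential equations for the model}
The operator $\delta$ takes a monomial to a combination of monomials in which two roots are merged into their sum. The operator $\delta^*$ splits one root in two. The equations \eqref{eq_hyperplanes} of a merged monomial follow from those of the original one.

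For $\omega\in\bigwedge^N\mathfrak g_1$ we have
\begin{equation}\label{eq_level_one}
 \delta(E_\alpha\wedge\omega)=E_\alpha\omega-E_\alpha\wedge\delta\omega,\qquad \delta^*\omega=\sum_\alpha E_\alpha\wedge F_\alpha\omega,
\end{equation}
with $\alpha$ running over the positive roots of level $0$. The second formula follows from the first, since a root of level $1$ can only split into roots of levels $0$ and $1$.

Next, $\Omega$ is the coefficient of $x_1\cdots x_Ny_1\cdots y_N$ in $\omega(x,y)=\bigwedge_k(x\otimes y\otimes\epsilon_k)$. The third copy of $\mathfrak{sl}_N$ kills $\omega(x,y)$. The vectors $\mathsf e_{NNk}$ commute, because $(2\epsilon_N,2\epsilon_N,\epsilon_k+\epsilon_l)$ has square $6$ for $k\neq l$, while roots have square at most $2$. So $\delta\omega(\epsilon_N,\epsilon_N)=0$, and by $SL_N^3$--equivariance of the bracket $\delta\omega(x,y)=0$ for all $x,y$. Thus
\begin{equation}\label{eq_Omega}
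 \delta\Omega=0,\qquad F_\alpha\Omega=0\quad\text{for }\alpha=(0,0,\epsilon_k-\epsilon_l).
\end{equation}

We now decompose $G$ in two ways. For a direction $L$ in $\R^N$, let $P_L$ project on the monomials with $N-1$ factors whose normals span $L^\perp$. Put
$$
 G_L=P\delta^*P_L\delta P\ge0 .
$$
Suppose instead that the normals of a monomial satisfy, up to scale, exactly one relation $\sum t_jr_j=0$. Its \emph{type} is then the linear form $\ell(\ba,\bb)=\sum t_j(p_j\cdot\ba+q_j\cdot\bb)$, defined up to scale and possibly zero. Let $\Pi_\ell$ project on the monomials of type $\ell$, with any number of factors. Put
$$
 K_\ell=P\delta\,\Pi_\ell\,\delta^*P,\qquad G^\ell=m_\ell-K_\ell,
$$
where $m_\ell=2$ for the $N(N-1)$ types $a_i-a_j$ and $b_i-b_j$, and $m_\ell=0$ otherwise.

\begin{lemma}\label{Lemma_decomposition}
We have $G=\sum_LG_L=\sum_\ell G^\ell$ on $\HH$. All $G_L$ and $G^\ell$ commute with $G$ and kill $\Omega$. Further, $G_L$ commutes with $X_\zeta$ if $\zeta\cdot L=0$, and $G^\ell$ commutes with $X_\zeta$ if $\ell(\ba,\bb)=0$.
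\end{lemma}
\begin{proof}
We have $\delta P=\sum_LP_L\delta P$ and $\delta^*P=\sum_\ell\Pi_\ell\delta^*P$. Together with \eqref{eq_Laplacian} this gives both decompositions.

Two symmetric matrices commute if their product is symmetric. If $L\ne L'$, then $P_L\delta(1-P)\delta^*P_{L'}=0$. Indeed, a splitting that does not lead into $\HH$ keeps all normals in $L'^\perp$, and so does a subsequent merging. Since $\delta\delta^*\delta=2N(N-1)\delta$, we get
$$
 G_LG=2N(N-1)G_L-P\delta^*P_L\delta(1-P)\delta^*P_L\delta P,
$$
which is symmetric. Merging in a monomial of type $\ell$ produces either independent normals or again type $\ell$. Hence, by \eqref{eq_Laplacian} and $\Pi_\ell P=0$,
$$
 (1-P)\delta\,\Pi_\ell\,\delta^*P=\Pi_\ell\,\delta\delta^*P=-\Pi_\ell\,\delta^*\delta P .
$$
Using $\delta P\delta=-\delta(1-P)\delta$, we find $GK_\ell=P\delta^*\delta\,\Pi_\ell\,\delta^*\delta P$, which is also symmetric.

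By \eqref{eq_Omega}, $G_L\Omega=0$, and only the first two copies of $\mathfrak{sl}_N$ contribute to $\delta^*\Omega$. Let $\alpha$ be the positive root among $\pm(0,\epsilon_{v(k)}-\epsilon_{v(l)},0)$, and let $s=s_{kl}$. The factor $E_\alpha$ has normal $0$, so $E_\alpha\wedge F_\alpha\phi_{u,v}$ has type $\ell=b_{v(k)}-b_{v(l)}$, and monomials containing $E_\alpha$ are not in $\HH$. By \eqref{eq_level_one},
\begin{equation}\label{eq_swap}
 K_\ell\phi_{u,v}=E_\alpha F_\alpha\phi_{u,v}=\phi_{u,v}+\phi_{u,vs}.
\end{equation}
The first copy is treated in the same way. Therefore $K_\ell\Omega=m_\ell\Omega$ for all $\ell$.

Finally, $G_L$ is a sum of rank one matrices $(P\delta^*\chi)(P\delta^*\chi)^T$ over monomials $\chi$. All vertices occurring in $P\delta^*\chi$ lie on the line of direction $L$ given by the equations of $\chi$. So $P\delta^*\chi$ lies in an eigenspace of $X_\zeta$ when $\zeta\cdot L=0$. Similarly, $K_\ell$ is a sum of $(P\delta\psi)(P\delta\psi)^T$ over monomials $\psi$ of type $\ell$ with $N+1$ factors. When $\ell(\ba,\bb)=0$ the equations of $\psi$ have a solution, and it is the vertex of every monomial in $P\delta\psi$.
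\end{proof}

\begin{lemma}\label{Lemma_flat}
Let $\partial_\eta$ be the derivative in a direction $\eta$, taken in $\zeta$ in the first line and in $(\ba,\bb)$ in the second. Wherever the denominators are non-zero,
\begin{align}
 \partial_\eta Y&=(\partial_\eta X_\zeta)Y-\theta\sum_L\frac{\eta\cdot L}{\zeta\cdot L}\,G_LY,\label{eq_zeta}\\
 \partial_\eta Y&=(\partial_\eta X_\zeta)Y-\theta\sum_{\ell\ne0}\frac{\ell(\eta)}{\ell(\ba,\bb)}\,G^\ell Y.\label{eq_ab}
\end{align}
\end{lemma}
\begin{proof}
Write $X=X_\zeta$ and $\dot X=\partial_\eta X$, and let $A$ be the operator given by the sum in either line. The commutator $[G_L,X]$ is linear in $\zeta$ and vanishes with $\zeta\cdot L$, so it equals $\zeta\cdot L$ times a matrix independent of $\zeta$. The same holds for $[G^\ell,X]$ and $\ell(\ba,\bb)$. Hence $[A,X]=[G,\dot X]$. Also $[A,G]=0$, $A\Omega=0$, and $[X,\dot X]=0$.

Put $\Theta_n=\partial_\eta Y_n-\dot XY_{n-1}+\theta AY_n$ with $Y_{-1}=0$. Then $\Theta_0=0$, and \eqref{eq_recursion}, which also holds for $n=0$, gives
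$$
 (n+\theta G)\Theta_n=X\Theta_{n-1}+\theta\bigl([A,X]-[G,\dot X]\bigr)Y_{n-1}=X\Theta_{n-1}.
$$
Thus all $\Theta_n$ vanish.
\end{proof}

\subsection{Proof of Proposition \ref{Proposition_model} and Theorem \ref{Theorem_Fourier}}
For a polynomial $f(\bc)$, set $Y[f]=f(\partial_\zeta)Y|_{\zeta=0}$ and $y_{u,v}[f]=\langle\phi_{u,v},Y[f]\rangle$. Multiplying $Y$ by $\zeta_k$ replaces $f$ with $\partial_kf$, and differentiating $Y$ in $\zeta_k$ replaces $f$ with $c_kf$.

Fix $k\ne l$. Let $s=s_{kl}$, let $\alpha$ be the positive root among $\pm(0,0,\epsilon_k-\epsilon_l)$, and put $\psi=E_\alpha\wedge F_\alpha\phi_{u,v}$. This monomial has type $\ell_{kl}=a_{u(k)}+b_{v(k)}-a_{u(l)}-b_{v(l)}$. For generic $\ba,\bb$ define
$$
 W^{kl}_{u,v}[f]=\langle P\delta\psi,Y[f]\rangle/\ell_{kl}.
$$
The vertex of $\phi_{u,v}$ is $(a_{u(k)}+b_{v(k)})_{k=1}^N$. Pairing \eqref{eq_ab} with $\phi_{u,v}$ and using \eqref{eq_level_one}, \eqref{eq_swap}, we get
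\begin{equation}\label{eq_preDunkl}
 \frac{\partial y_{u,v}[f]}{\partial b_{v(k)}}+\theta\sum_{l\ne k}\frac{y_{u,v}[f]-y_{u,vs_{kl}}[f]}{b_{v(k)}-b_{v(l)}}=y_{u,v}[\partial_kf]+\theta\sum_{l\ne k}W^{kl}_{u,v}[f].
\end{equation}
We claim that, for every polynomial $g$,
\begin{equation}\label{eq_W}
 W^{lk}_{us,vs}=-W^{kl}_{u,v},\qquad W^{kl}_{u,v}[(c_k-c_l)g]=y_{u,v}[g]+y_{us,vs}[g].
\end{equation}
The first identity holds because $F_\alpha\phi_{us,vs}=-F_\alpha\phi_{u,v}$, while the denominators agree. For the second, pair \eqref{eq_zeta} for $\eta=\epsilon_k-\epsilon_l$ with $P\delta\psi$. By \eqref{eq_level_one},
$$
 \delta\psi=\phi_{u,v}-\phi_{us,vs}+(\text{monomials containing }E_\alpha).
$$
The factor $E_\alpha$ imposes the equation $c_k=c_l$, and so $X_\eta P\delta\psi=\ell_{kl}(\phi_{u,v}+\phi_{us,vs})$. Moreover, $P_L\delta P\delta\psi=-P_L\delta(1-P)\delta\psi$. The normals of each monomial in $(1-P)\delta\psi$ span a proper subspace containing $\eta$. Hence $G_LP\delta\psi=0$ unless $\eta\cdot L=0$, and the sum in \eqref{eq_zeta} contributes nothing. This proves \eqref{eq_W}.

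Write $f^w(\bc)=f(c_{w(1)},\dots,c_{w(N)})$ and define
$$
 (\tau f)(\ba,\bb)=\avg_{u,v,w}\;y_{u,v}[f^w](\ba',\bb'),\qquad\text{where } a'_{uw(i)}=a_i,\quad b'_{vw(i)}=b_i .
$$
Then $\tau1=1$, and $\tau$ takes homogeneous polynomials to homogeneous polynomials of the same degree. Apply \eqref{eq_preDunkl} to $f^w$ at $(\ba',\bb')$ with $k=w(i)$, and average. The left side becomes $D_i^{\bb}\tau f$, where the Dunkl operator acts in $\bb$. The first term on the right becomes $\tau\partial_if$.

For the term with $l=w(j)$, pair $(u,v,w)$ with $(us,vs,sw)$. This does not change $\ba',\bb'$, and $f^{sw}=(s_{ij}f)^w$. Let $g=(f-s_{ij}f)/(c_i-c_j)$, so that $g^w=g^{sw}$. By \eqref{eq_W},
$$
 W^{kl}_{u,v}[f^w]+W^{lk}_{us,vs}[f^{sw}]=W^{kl}_{u,v}[(c_k-c_l)g^w]=y_{u,v}[g^w]+y_{us,vs}[g^{sw}].
$$
So this term averages to $\theta\,\tau g$. The roles of $\ba$ and $\bb$ are symmetric, and we conclude that
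$$
 D_i^{\ba}\tau f=D_i^{\bb}\tau f=\tau D_if .
$$

A homogeneous polynomial of positive degree in $(\ba,\bb)$ that is killed by all $D_i^\ba$ and $D_i^\bb$ is zero. Indeed, $\sum_ia_iD_i^\ba$ is the Euler operator plus the non-negative operator $\theta\sum_{i<j}(1-s_{ij})$. By induction on the degree, $\tau E(\cdot,x)=E(\ba,x)E(\bb,x)$. Average this over permutations of $\ba$, $\bb$, and $x$, and compare with \eqref{eq_def}. For every symmetric polynomial $f$ we obtain
\begin{equation}\label{eq_model_moments}
 \E f(\ba\boxplus_\beta\bb)=\avg_{u,v}\,(\tau f)(u\ba,v\bb)=\avg_{u,v}\frac{\langle\Omega,Y[f](u\ba,v\bb)\rangle}{\langle\Omega,\Omega\rangle}.
\end{equation}
Let $R_0$ bound the lengths of all vertices, for all permutations of $\ba,\bb$. Then
\begin{equation}\label{eq_Yn}
 |Y_n|\le|\Omega|\,(R_0|\zeta|)^n/n!
\end{equation}
for complex $\zeta$. Summing the Taylor series proves Proposition \ref{Proposition_model}.

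By \eqref{eq_recursion}, the function $y(r)=Y(\ba,\bb;\ii r\zeta)$ solves
\begin{equation}\label{eq_ODE}
 y'=\ii X_\zeta y-\frac\theta r\,Gy,\qquad y(0)=\Omega .
\end{equation}
Since $G\ge0$, we get $(|y|^2)'\le2R_0|\operatorname{Im}\zeta|\,|y|^2$, and hence $|\Phi(\zeta)|\le e^{R_0|\operatorname{Im}\zeta|}$. In particular $|\Phi|\le1$ on $\R^N$. By the Paley--Wiener theorem, the law of $\bc$ is supported in the ball of radius $R_0$ for every $\beta$.

As $\beta\to\infty$, convergence of moments and \eqref{eq_Yn} give $\Phi(\zeta)\to\avg_we^{\ii\zeta\cdot w\tilde\bc}$. Dominated convergence then gives $\E f(\bc)\to f(\tilde\bc)$ for smooth symmetric $f$, which may be assumed compactly supported.\qed

\subsection{Proof of Theorem \ref{Theorem_TV}}\label{Section_TV}
After a shift we may assume $\ba,\bb\in\hh$. Adding the equations \eqref{eq_hyperplanes} gives $\sum_kX_k=0$, so $\Phi$ is the Fourier transform of a symmetric generalized function $\mu$ on $\hh$. Put $t=\beta^{-1/2}$ and assume $\theta\ge1$. Positive constants $C,c$ may change from line to line. They do not depend on $\beta$, and they depend on the order $J$ below only when written $C_J$.

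\begin{lemma}\label{Lemma_expansion}
There are polynomials $H_0=1,H_1,\dots$ on $\hh$ and a constant $C_0$ with the following property. Let $\nu_J$ be the $S_N$--average of the image of the signed measure $\sum_{j<J}t^jH_j(x)\,\mathrm{Law}(\xi)(dx)$ under $x\mapsto\tilde\bc+tx$. Then for every $J\ge1$,
$$
 |\Phi(\zeta)-\hat\nu_J(\zeta)|\le C_J\,t^J\exp(C_0t^2|\zeta|^2),\qquad\zeta\in\hh .
$$
\end{lemma}
\begin{proof}
Let $e=(e_2,\dots,e_N)$, $\tilde e=e(\tilde\bc)$, and $Z=(e(\bc)-\tilde e)/t$. For a multi-index $m$ with $|m|=k\ge1$, put $M_m(t)=\E Z^m$. By Section \ref{Section_moments} this is a rational function of $t$ that is regular at $0$. Write $M_m(t)=\sum_jM_{m,j}t^j$.

The non-zero eigenvalues of $G$ are bounded below. So for complex $\theta$ with $|\theta|\ge Cn$ we still have $\|(j+\theta G)^{-1}\|\le1/j$ for $j\le n$, and \eqref{eq_Yn} remains valid. By \eqref{eq_model_moments}, $|M_m(t)|\le(C/|t|)^k$ both for real $t>0$ and for complex $t$ with $0<|t|\le ck^{-1/2}$. By the maximum principle, $|M_m(t)|\le(Ck)^{k/2}$ in this disc, and hence also for all $t>0$. Cauchy's inequalities give
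\begin{equation}\label{eq_remainder}
 \Bigl|M_m(t)-\sum_{j<J}M_{m,j}t^j\Bigr|\le C_J(Ck)^{k/2}(t\sqrt k)^J\le C_J(Ck)^{k/2}t^J,\qquad t>0,
\end{equation}
where the last step uses $k^{J/2}\le C_J2^k$.

The vector $Z$ is centered, and its cumulants of order $n$ are $O(t^{n-2})$. So the coefficient of $t^j$ in its formal moment generating function is a polynomial times the generating function of the limiting Gaussian. By Lemma \ref{Lemma_nondegenerate} this Gaussian has a density $\gamma$ on $\R^{N-1}$. Hence $M_{m,j}=\int z^m\bar H_j(z)\gamma(z)\,dz$ for some polynomials $\bar H_0=1,\bar H_1,\dots$.

Write $\avg_we^{\ii\zeta\cdot w\bc}=F(Z)$, where $F=\sum F_mz^m$ is entire, and put $\rho=t|\zeta|$. For complex $\bc$ with zero sum, $|\operatorname{Im}\bc|\le C|e(\bc)-\tilde e|$. Near $\tilde e$ this holds because the roots $\tilde c_i$ are real and simple, and elsewhere because $|\bc|\le C(1+|e(\bc)|)$. Thus $|F(z)|\le e^{C\rho|z|}$ and $|F_m|\le(C\rho/k)^k$. We sum \eqref{eq_remainder} against $F_m$ and use $\sum_k(C\rho/\sqrt k)^k\le Ce^{C\rho^2}$ to get
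$$
 \Phi(\zeta)=\int F(z)\sum_{j<J}t^j\bar H_j(z)\gamma(z)\,dz+O\bigl(C_Jt^Je^{C\rho^2}\bigr).
$$
Substitute $z=(e(\tilde\bc+tx)-\tilde e)/t$ for $x\in\hh$ with $|tx|\le\eps$, where $\eps$ is small and fixed. The remaining $z$ satisfy $|z|\ge c/t$, and they contribute at most $C_Je^{C\rho^2-c/t^2}$. On the domain of the substitution, $F=\avg_we^{\ii\zeta\cdot w(\tilde\bc+tx)}$ has modulus at most $1$, and $|z|\ge c|x|$. All $t$--derivatives of the density in the variable $x$ are therefore bounded there by polynomials times $e^{-c|x|^2}$. Its Taylor expansion in $t$ defines the $H_j$ and has an $L^1$ error of at most $C_Jt^J$.
\end{proof}

Lemma \ref{Lemma_expansion} is useful up to $|\zeta|$ of order $\sqrt{\beta\log\beta}$. For larger $\zeta$ we use the dissipation in \eqref{eq_ODE}. Call a subspace of $\HH$ \emph{invariant} if it is preserved by $G$ and all $X_k$. Its orthogonal complement is then invariant too.

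\begin{lemma}\label{Lemma_decay}
Let $\HH'$ be invariant. Let $\zeta$ range over a compact set of unit vectors for which $X_\zeta$ has no eigenvector in $\HH'\cap\ker G$. Then the projection $y(r)$ of $Y(\ba,\bb;\ii r\zeta)$ on $\HH'\otimes\mathbb C$ satisfies
$$
 |y(r)|\le C(1+r^2/\theta^2)^{-c\theta},\qquad r\ge0,\quad\theta\ge1 .
$$
\end{lemma}
\begin{proof}
Work in $\HH'$ and decompose it into eigenspaces of $X=X_\zeta$. By assumption the block-diagonal part of $G$ is positive definite. It equals $G+[S,X]$ for a real antisymmetric matrix $S$. By compactness we can choose $S$ from a finite set so that $G+[S,X]\ge c$ for all $\zeta$.

Put $g=\theta/r$ and $q=\langle y,Gy\rangle$. From \eqref{eq_ODE}, $(|y|^2)'=-2gq$ and
$$
 \langle y,\ii Sy\rangle'\le-\langle y,[S,X]y\rangle+Cg\sqrt q\,|y|\le-c|y|^2+q+Cg\sqrt q\,|y|.
$$
Let $\varkappa=\eps r\theta/(r^2+\theta^2)$. Then $\varkappa\le\eps\min(g,1/g)$ and $|\varkappa'|\le\varkappa/r$. For small $\eps$ the function $\mathcal E=|y|^2+\varkappa\langle y,\ii Sy\rangle$ is comparable to $|y|^2$. Since $C\varkappa g\sqrt q\,|y|\le gq+C^2\eps\varkappa|y|^2$, we get
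$$
 \mathcal E'\le-(g-\varkappa)q-(c-C^2\eps-C/r)\,\varkappa|y|^2 .
$$
Hence $\mathcal E'\le-c\varkappa\mathcal E$ for a fixed small $\eps$ and $r\ge r_0$, where $r_0$ does not depend on $\theta$. Finally, $\int_{r_0}^r\varkappa\ge\frac{\eps\theta}2\log(1+r^2/\theta^2)-C$, and $|y|\le|\Omega|$ for $r\le r_0$.
\end{proof}

\begin{lemma}\label{Lemma_Phi_decay}
$|\Phi(\zeta)|\le C(1+|\zeta|^2/\theta^2)^{-c\theta}$ for all $\zeta\in\hh$ and $\theta\ge1$.
\end{lemma}
\begin{proof}
For a unit vector $\zeta\in\hh$ and $\lambda\in\R$, put $G'=\sum_{\zeta\cdot L\ne0}G_L$ and
$$
 \MM_{\zeta,\lambda}=\{x\in\HH:\ X_\zeta x=\lambda x,\ G'x=0\}.
$$
Every eigenvector of $X_\zeta$ in $\ker G$ lies in one of these spaces. We claim that they are invariant. By Lemma \ref{Lemma_decomposition}, $G-G'$ commutes with $X_\zeta$ and with $G$, hence with $G'$. So $G$ preserves $\MM_{\zeta,\lambda}$. Next, $G'x=0$ means that $\langle P\delta^*\chi,x\rangle=0$ for every monomial $\chi$ in the range of some $P_L$ with $\zeta\cdot L\ne0$. The line given by the equations of $\chi$ meets the hyperplane $\zeta\cdot\bc=\lambda$ in one point. So on the $\lambda$--eigenspace each of these conditions involves a single vertex, and it is preserved by $X_k$.

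The projection $\Omega_\lambda$ of $\Omega$ on $\MM_{\zeta,\lambda}$ therefore lies in $\ker G$, and it evolves under \eqref{eq_ODE} as $e^{\ii\lambda r}\Omega_\lambda$. Fix $\zeta$, and apply Lemma \ref{Lemma_decay} to the complement of $\bigoplus_\lambda\MM_{\zeta,\lambda}$. Doing this for each term of Proposition \ref{Proposition_model} gives
$$
 \Phi(r\zeta)=\sum_\lambda w_\lambda e^{\ii\lambda r}+O\bigl((1+r^2/\theta^2)^{-c\theta}\bigr),
$$
with constants that may depend on $\zeta$. Here $w_\lambda$ is an average of the numbers $|\Omega_\lambda|^2/|\Omega|^2$, and it does not depend on $\theta$.

Take $r=s/t$ with $s\in[T,T+1]$, and let $\beta\to\infty$. By Lemma \ref{Lemma_expansion} with $J=1$ and the non-degeneracy of $\xi$, the trigonometric sum is bounded by $Ce^{-cT^2}+o(1)$. Its mean square over $s$ tends to $\sum w_\lambda^2$. Letting $T\to\infty$, we find that all $w_\lambda$ vanish.

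Thus, for every permutation of $\ba$ and $\bb$, the vector $\Omega$ lies in the orthogonal complement $\HH'$ of the sum of all $\MM_{\zeta,\lambda}$. Lemma \ref{Lemma_decay} applies to this $\HH'$ on the whole unit sphere of $\hh$, and gives the claim.
\end{proof}

We can now finish the proof. Let $r_*=A\sqrt{\beta\log\beta}$. For large $\beta$, Lemma \ref{Lemma_Phi_decay} gives $\int_{|\zeta|>r_*}|\Phi|\le C\beta^{N-cA^2}$. The function $|\hat\nu_J|$ is bounded by a polynomial in $t|\zeta|$ times a fixed Gaussian, so it obeys the same estimate with $C_J$ in place of $C$. By Lemma \ref{Lemma_expansion},
$$
 \int_\hh|\Phi-\hat\nu_J|\le C_J\bigl(r_*^{N-1}\beta^{C_0A^2-J/2}+\beta^{N-cA^2}\bigr).
$$
Given $K$, choose first $A$ and then $J$ so that the right side is $O(\beta^{-K})$. By Fourier inversion, $\mu$ has a continuous density that is uniformly within $O(\beta^{-K})$ of the density of $\nu_J$. Outside a fixed ball $\mu$ vanishes and $|\nu_J|$ has exponentially small mass. Hence
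$$
 \|\mu-\nu_J\|_{\mathrm{TV}}=O(\beta^{-K}).
$$
For large $\beta$ the polynomial $\sum_{j<J}t^jH_j(x)$ is positive on $|x|\le\beta^{\eps}$, for some $\eps=\eps(J)>0$. So the negative part of $\nu_J$, and with it that of $\mu$, is $O(\beta^{-K})$. The law of the ordered vector $\bc$ is $N!$ times the restriction of $\mu$ to the ordered tuples, and $\tilde\bc$ is an interior point of this set. The terms with $j\ge1$ have total variation $O(t)$. This proves Theorem \ref{Theorem_TV}.\qed

\section{Exact positivity and open questions}\label{Section_positive}

\subsection{Proof of Theorem \ref{Theorem_positive}}
We move $\bb$ gradually into $\ba$ and use a minimum principle for a non-symmetric version of the product. The argument can be viewed as a continuous relative of the alcove walks in Yip's product rule \cite{Yip}.

Let $\mathcal V_\lambda$ be the real span of the non-symmetric Jack polynomials indexed by the permutations of $\lambda$. It is $S_N$--stable, and its invariants are the multiples of $J_\lambda$. Give it the inner product of the torus with weight $\prod_{i<j}|x_i-x_j|^{2\theta}$. Heckman's operators
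$$
 \mathcal D_i=x_i\frac{\partial}{\partial x_i}+\frac\theta2\sum_{j\ne i}\frac{x_i+x_j}{x_i-x_j}(1-s_{ij})
$$
are symmetric for this inner product \cite{Heckman}. They preserve $\mathcal V_\lambda$, since they differ from the Cherednik operators by elements of the group algebra \cite{Opdam}. For an orthonormal basis $p_j$ of $\mathcal V_\lambda$, put
$$
 U_{J_\lambda}(\ba,\bb)=\frac{\|J_\lambda\|^2}{J_\lambda(1^N)}\sum_jp_j(e^\ba)\,p_j(e^\bb),
$$
and extend $f\mapsto U_f$ linearly to all symmetric polynomials. Each of the symmetric operators $\mathcal D_i$, $s_{ij}$ acts on $U_f$ in the same way in the two arguments. A polynomial in $\mathcal V_\lambda$ orthogonal to $J_\lambda$ has zero symmetrization, and so it vanishes on the multiples of $1^N$. Therefore
\begin{equation}\label{eq_U}
 \avg_wU_f(\ba,w\bb)=\E f(e^\ba\boxtimes_\beta e^\bb),\qquad U_f(\ba,\bb)=f(e^{\ba+\bb})\ \text{ if }b_1=\dots=b_N .
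\end{equation}

Write $\operatorname{width}(\bb)=\max|b_i-b_j|$. For $\rho>0$ consider the compact set
$$
 \mathcal K=\Bigl\{(\ba,\bb):\ \min_{i\ne j}|a_i-a_j|\ge\operatorname{width}(\bb),\quad\|\ba\|_\infty+\|\bb\|_\infty\le\rho\Bigr\}.
$$
Let $f>0$ on $[e^{-\rho},e^\rho]^N$. We claim that $U_f>0$ on $\mathcal K$. If not, choose a point of $\mathcal K$ with $U_f\le0$ and the least possible width. This width is positive by \eqref{eq_U}. For $0<t\le1$, put $\ba(t)=\ba+(1-t)\bb$ and $g(t)=U_f(\ba(t),t\bb)$. Equating the actions of $\sum_ib_i\mathcal D_i$ in the two arguments gives
$$
 g'(t)=\sum_{i<j:\ b_i\ne b_j}k_{ij}(t)\bigl[U_f(\ba(t),t\,s_{ij}\bb)-g(t)\bigr],
$$
$$
 k_{ij}(t)=\frac\theta2(b_i-b_j)\Bigl[\coth\frac{t(b_i-b_j)}2-\coth\frac{a_i(t)-a_j(t)}2\Bigr].
$$
We have $|a_i(t)-a_j(t)|\ge t\operatorname{width}(\bb)$. Hence $k_{ij}\ge0$, and all the points $(\ba(t),t\,w\bb)$ lie in $\mathcal K$. For $t<1$ they have smaller width, so $U_f$ is positive at them. Thus $g>0$ and $g'\ge-Cg$ on $[1/2,1)$. This gives $g(1)>0$, a contradiction.

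By \eqref{eq_U}, for $(\ba,\bb)\in\mathcal K$ the functional $\E$ is positive on the symmetric polynomials that are positive on $[e^{-\rho},e^\rho]^N$. By the Stone--Weierstrass and Riesz theorems it is given by a probability measure on this cube. For addition, apply this to $(\eps\ba,\eps\bb)$ with $\eps\rho$ in place of $\rho$. The vectors $(\bc_\eps-1)/\eps$ of Lemma \ref{Lemma_scaling} are uniformly bounded, and any weak limit point has the moments of $\ba\boxplus_\beta\bb$.\qed

\subsection{What remains open}
We have not proved the full positivity conjecture. Outside the range of Theorem \ref{Theorem_positive}, Theorem \ref{Theorem_TV} bounds the negative part of $\ba\boxplus_\beta\bb$ but does not show that it vanishes, even for large $\beta$. By Bochner's theorem, the conjecture for addition says that the function in Proposition \ref{Proposition_model} is positive definite.

For multiplication outside the range of Theorem \ref{Theorem_positive}, our central limit theorem holds only in the sense of moments. A trigonometric analogue of Proposition \ref{Proposition_model} would be the natural route to convergence in total variation, but we do not have one.

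\end{document}
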